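\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{mainproposition}{Proposition}
\renewcommand{\themainproposition}{\Alph{mainproposition}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oR}{\overline{R}}
\newcommand{\uR}{\underline{R}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[Large deviations for sub-additive potentials]{Sharp large deviations for sub-additive potentials under weak specification}
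\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the deviations of an arbitrary sub-additive sequence of tempered variation with respect to a weak Gibbs measure. Under specification with sublinear gaps, we find the exact rate of the lower deviations. For sequences of at most linear growth, we prove the large deviation principle away from the intervals created by phase transitions at non-negative parameters. This removes the equicontinuity assumption from a theorem of Varandas and Zhao. We show that the principle can fail on those intervals, and that the formula for lower deviations can fail under almost specification or with small linear gaps.
\end{abstract}

\maketitle

\section{Introduction}

Large deviation theory measures how unlikely it is for a long piece of orbit to have the wrong statistics. For Birkhoff sums the answer is classical. If the reference measure has a Gibbs property and orbits can be glued, then the exponential cost of a deviation is the least loss of free energy among the invariant measures which exhibit that deviation. See \cite{You90,Ki90} and, for weak forms of specification, \cite{PS05,CTY}.

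Lyapunov exponents in higher dimension are limits of $\psi_n/n$ for sequences $\Psi=\{\psi_n\}$ that are only sub-additive. Varandas and Zhao \cite[Theorem~B]{VZ} extended the classical bounds to two classes of sequences. The first consists of the asymptotically additive ones, which Cuneo \cite{Cu20} later showed to be Birkhoff sums up to an error $o(n)$. The second consists of the sub-additive sequences with the weak Bowen property for which $\{\psi_n/n\}$ is pointwise bounded and \emph{equicontinuous}. The last condition is very restrictive. If there is an ergodic measure of full support, Kingman's theorem forces all uniform limit points of $\psi_n/n$ to be the same constant. Then $\psi_n/n$ converges uniformly, and there are no deviations.

Beyond these classes, the large deviation principles known to us use additional structure. Sert \cite{Se19} treated independent products of matrices in completely reducible groups. Gou\"ezel and Stoyanov \cite{GS19} obtained exponential bounds for locally constant and for typical cocycles over Gibbs measures, and showed that such bounds fail for general continuous cocycles. Transfer operators give finer information for typical cocycles \cite{PP22,Ru23,MV25}. In other settings one assumes some approximate converse to sub-additivity \cite{CJPS,Co26}.

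Here we assume neither equicontinuity nor any such converse. Let $f$ have specification, possibly with gaps $o(n)$. Let $\nu$ be a weak Gibbs measure for a continuous potential $\varphi$, and let $\Psi$ be any sub-additive sequence with the weak Bowen property. Write $\Psi_*(\eta)=\lim\frac1n\int\psi_n\,d\eta$. We prove that, for every $c\in\R$ with at most one exception,
\begin{equation}\label{eq:intro}
\lim_{n\to\infty}\frac1n\log\nu\{\psi_n\le cn\}
=\sup\Big\{h_\eta(f)+\int\varphi\,d\eta-P(f,\varphi):\ \Psi_*(\eta)<c\Big\},
\end{equation}
where $\eta$ runs over the invariant measures. One would like to have a full large deviation principle in the same generality. We show that this is false, and we locate the obstruction: for sequences of at most linear growth, the principle holds except on the intervals of values skipped at phase transitions of $\int e^{q\psi_n}d\nu$ with $q\ge0$. On these intervals the upper tail need not have a rate at all. Phase transitions with $q<0$ do no harm. The results also allow Gibbs measures of suitable sub-additive potentials as reference measures.

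The difficulty in \eqref{eq:intro} is that $\Psi_*$ is only upper semi-continuous. A limit of empirical measures of orbits with $\psi_n\le cn$ may have a much larger exponent, so the usual proof of the upper bound breaks down. We instead fix one scale $n$ and repeat the deviation along the orbit, which turns it into a closed condition. For independent variables, this super-multiplicativity of lower tails goes back to Hammersley \cite{Ha74}.

Section~\ref{s:prelim} contains the definitions and Section~\ref{s:statements} the statements. Applications are given in Section~\ref{s:examples} and proofs in Section~\ref{s:proofs}. Appendix~A constructs a subshift with almost specification on which \eqref{eq:intro} fails.

\section{Preliminaries}\label{s:prelim}

We fix a continuous map $f$ of finite topological entropy on a compact metric space $(M,d)$. The invariant and the ergodic probability measures form the sets $\cM_f$ and $\cE_f$. Put $d_n(x,y)=\max_{0\le j<n}d(f^jx,f^jy)$ and $B_n(x,\vep)=\{y:d_n(x,y)<\vep\}$. A set is $(n,\vep)$-separated if $d_n\ge\vep$ for any two of its distinct points.

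\subsection{Specification properties}

\begin{definition}
An \emph{$(\vep,\delta)$-tracing} of $x_1,\dots,x_k\in M$ at scale $n$ is a point $y$, together with integers $0=t_1<\dots<t_k$, such that $n\le t_{i+1}-t_i\le(1+\delta)n$ and, for each $i$,
\[
d(f^{t_i+j}y,f^jx_i)<\vep
\]
for all $0\le j<n$ with at most $\delta n$ exceptions, called \emph{mistakes}. Its \emph{length} is $T=t_k+n$, so that $kn\le T\le(1+\delta)kn$.
\end{definition}

Following Pfister and Sullivan \cite{PS05}, $f$ has the \emph{approximate product property} if, given $\vep,\delta>0$, at every sufficiently large scale all finite sequences of points have an $(\vep,\delta)$-tracing. This is implied by almost specification, in which segments of length $n$ are concatenated without gaps and with $o(n)$ mistakes. If the tracings can be chosen without mistakes, we say that $f$ has \emph{specification with sublinear gaps}. This is weaker than the usual specification property.

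\subsection{Non-additive potentials}

A sequence $\Psi=\{\psi_n\}$ of continuous real functions is \emph{sub-additive} if $\psi_{m+n}\le\psi_m+\psi_n\circ f^m$, and \emph{additive} if $\psi_n=S_n\psi:=\sum_{j<n}\psi\circ f^j$. For sub-additive $\Psi$ and $\eta\in\cM_f$ let
\[
\Psi_*(\eta)=\lim_{n}\frac1n\int\psi_n\,d\eta=\inf_n\frac1n\int\psi_n\,d\eta\in[-\infty,\infty).
\]
Like the entropy, $\Psi_*$ is affine and is the integral of its values on the ergodic components \cite{FH10}. Splitting an orbit into blocks of length $\ell$ in the $\ell$ possible ways and averaging gives a constant $C_\ell$ such that
\begin{equation}\label{eq:blocks}
\psi_m\le\tfrac1\ell S_m\psi_\ell+C_\ell\qquad\text{for all }m.
\end{equation}

Let $\var_n(\vep)=\sup\{|\psi_n(x)-\psi_n(y)|:d_n(x,y)<\vep\}$. We say that $\Psi$ has \emph{tempered variation} if $\lim_{\vep\to0}\limsup_n\var_n(\vep)/n=0$. This holds for additive sequences. It also follows from the weak Bowen property of \cite{VZ}, which asks that $\var_n(\vep)=o(n)$ for some $\vep$.

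Uniform errors of size $o(n)$ affect nothing below. By \cite{Cu20}, whatever we say about additive sequences therefore applies to almost additive and asymptotically additive ones.

\begin{definition}\label{d:H}
Let $\Phi=\{\varphi_n\}$ and $\Psi$ be sub-additive. Condition (H) holds if $\Psi$ has tempered variation and, given $\vep,\delta>0$, at every sufficiently large scale $n$ each finite sequence $x_1,\dots,x_k$ has an $(\vep,\delta)$-tracing with
\begin{equation}\label{eq:H}
\varphi_T(y)\ge\sum_{i=1}^k\varphi_n(x_i)-\delta kn,\qquad
\psi_n(f^{t_i}y)\le\psi_n(x_i)+\delta n\quad(1\le i\le k).
\end{equation}
Condition (H$^+$) holds if this tracing can be chosen to satisfy also
\begin{equation}\label{eq:Hplus}
\psi_T(y)\ge\sum_{i=1}^k\psi_n(x_i)-\delta kn.
\end{equation}
\end{definition}

The main case to keep in mind is the first one in the next lemma.

\begin{lemma}\label{l:H}
Let $\Phi$ be additive.
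\begin{itemize}
\item[(a)] If $f$ has specification with sublinear gaps, then \textup{(H)} holds for every sub-additive $\Psi$ of tempered variation.
\item[(b)] If $f$ has the approximate product property, then \textup{(H$^+$)} holds for every additive $\Psi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g$ be continuous, with modulus of continuity $\omega$. For an $(\vep',\delta')$-tracing we have $|S_ng(f^{t_i}y)-S_ng(x_i)|\le n\omega(\vep')+2\delta'n\|g\|$, and the gaps contribute at most $\delta'kn\|g\|$ to $S_Tg(y)$. If there are no mistakes, then also $|\psi_n(f^{t_i}y)-\psi_n(x_i)|\le\var_n(\vep')$. Take $\vep'\le\vep$ and $\delta'\le\delta$ small enough.
\end{proof}

\subsection{Non-additive pressure and weak Gibbs measures}

The pressure of a sub-additive $\Phi$ satisfies the variational principle $P(f,\Phi)=\sup_{\cM_f}\{h_\eta(f)+\Phi_*(\eta)\}$ of Cao, Feng and Huang \cite{CFH08}. We assume that it is finite and set
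\[
I(\eta)=P(f,\Phi)-h_\eta(f)-\Phi_*(\eta)\in[0,\infty].
\]
Thus $\inf I=0$, and the zeros of $I$ are the equilibrium states.

\begin{definition}
A probability measure $\nu$, not necessarily invariant, is \emph{weak Gibbs} for $\Phi$ if for every small $\vep>0$ there are constants $K_n(\vep)=e^{o(n)}$ such that
\[
K_n(\vep)^{-1}\le\frac{\nu(B_n(x,\vep))}{e^{\varphi_n(x)-nP(f,\Phi)}}\le K_n(\vep)\qquad(x\in M,\ n\ge1).
\]
\end{definition}

In \cite{VZ} these inequalities are required only on a set of full measure. When $\nu$ has full support the two definitions agree, by continuity of $\varphi_n$.

\section{Statement of the results}\label{s:statements}

Throughout, $\Phi$ and $\Psi$ are sub-additive and $\nu$ is weak Gibbs for $\Phi$. For a Borel set $E\subset[-\infty,\infty)$, let $\oR(E)$ and $\uR(E)$ be the upper and lower limits of $\frac1n\log\nu\{\psi_n/n\in E\}$. With $\inf\emptyset=\infty$, put
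\[
\cI(E)=\inf\{I(\eta):\eta\in\cM_f,\ \Psi_*(\eta)\in E\},
\]
and define $\cI_e(E)$ in the same way with $\cE_f$ in place of $\cM_f$.

We begin with two bounds which need no specification. They extend the first two bounds of \cite[Theorem~B]{VZ}, and their proofs follow the standard arguments of \cite{You90,CFH08}.

\begin{mainproposition}\label{p:A}
\textup{(1)} For every $c\in\R$, $\oR([c,\infty))\le-\cI([c,\infty))$.

\textup{(2)} If $\Psi$ has tempered variation, then $\uR(G)\ge-\cI_e(G)$ for every open set $G\subset[-\infty,\infty)$.
\end{mainproposition}

\subsubsection*{Lower deviations}
Our first main result determines the lower tail. It requires no lower bound on $\Psi$ and no existence or uniqueness of equilibrium states.

\begin{maintheorem}\label{t:A}
Assume \textup{(H)} and let $F(c)=\cI([-\infty,c))$. Then $F$ is convex and non-increasing, $F(c)=\cI_e([-\infty,c))$, and for every $c\in\R$
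\[
-F(c)\le\uR((-\infty,c))\le\oR((-\infty,c])\le-F(c+).
\]
In particular, for every $c$ except possibly $\inf\{c':F(c')<\infty\}$,
\[
\lim_{n\to\infty}\frac1n\log\nu\{\psi_n\le cn\}
=\sup_{\Psi_*(\eta)<c}\big\{-P(f,\Phi)+h_\eta(f)+\Phi_*(\eta)\big\}.
\]
\end{maintheorem}

This decides when the convergence in Kingman's theorem is exponentially fast.

\begin{maincorollary}\label{c:A}
Assume \textup{(H)}, that $\Phi$ has a unique equilibrium state $\mu$, and that $\lambda=\Psi_*(\mu)$ is finite. Then $\nu\{|\psi_n/n-\lambda|\ge\delta\}$ decays exponentially for every $\delta>0$ if and only if $\liminf_j\Psi_*(\eta_j)\ge\lambda$ for every sequence $\eta_j\in\cE_f$ with $I(\eta_j)\to0$.
\end{maincorollary}

\subsubsection*{The large deviation principle}

\begin{maintheorem}\label{t:B}
Assume \textup{(H)} and $\inf_{n,x}\psi_n(x)/n>-\infty$. Then for every $q\in\R$
\begin{equation}\label{eq:Lambda}
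\Lambda(q):=\lim_{n\to\infty}\frac1n\log\int e^{q\psi_n}d\nu=\sup_{\eta\in\cM_f}\{q\Psi_*(\eta)-I(\eta)\}.
\end{equation}
Set
\[
J(c)=\sup_{q\in\R}\{qc-\Lambda(q)\},\qquad
\cC=\bigcup_{q\ge0}\big(\Lambda'(q-),\Lambda'(q+)\big).
\]
For every closed set $E\subset\R$ and every open set $G\subset\R$ we have $\inf_GJ=\cI(G)$ and
\[
\oR(E)\le-\inf_EJ,\qquad \uR(G)\ge-\inf_{G\setminus\cC}J.
\]
Under \textup{(H$^+$)} one has $\uR(G)\ge-\inf_GJ$. So the full large deviation principle holds, with rate function $J$, if $\cC=\emptyset$ or if \textup{(H$^+$)} holds.
\end{maintheorem}

For $q\ge0$ we have $\Lambda(q)=P(f,\Phi+q\Psi)-P(f,\Phi)$. For $q<0$ the sequence $q\Psi$ is super-additive, and \eqref{eq:Lambda} is a variational principle not covered by \cite{CFH08}; compare \cite{CPZ19,Ru23,Ya26}. By Lemma~\ref{l:H}(b), Theorem~\ref{t:B} contains the known principle for asymptotically additive sequences \cite{PS05,VZ}.

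\subsubsection*{Sharpness}
In (1)--(3) below, $f$ is the one-sided full shift on $\{0,1\}$, $\Phi=0$ and $\nu$ is the uniform Bernoulli measure. In all four parts $\Psi$ is sub-additive and $|\psi_n|\le n$. Except in (3), $\psi_n$ depends only on the first $n$ symbols.

\begin{maintheorem}\label{t:C}
\begin{enumerate}
\item Let $U:[0,1]\to[0,\log2)$ be continuous and non-decreasing, with $U(0)=0$, and let $\check U$ be its largest convex minorant. There is $\Psi$ such that, for all $0<c<1$,
\[
\uR((c,\infty))=-\cI_e((c,\infty))=-U(c),\qquad
\oR((c,\infty))=-\cI((c,\infty))=-\check U(c).
\]
If $U$ is not convex, then $\psi_n/n$ satisfies no large deviation principle.
\item There is $\Psi$ with $\Psi_*(\nu)\ge-\frac14$ and $J=0$ on $[-1,-\frac14]$, but $\uR((-1,-\frac12))=-\infty$.
\item There is $\Psi$, not of tempered variation, with $F(-\frac12)=\infty$ and $\uR((-\infty,-1])\ge-\log2$.
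\item For every $\delta>0$ there is a subshift with almost specification in which words of length $n$ can be freely concatenated with gaps of length $\lceil\delta n\rceil$, and which has the following property. It carries an invariant weak Gibbs measure for $\Phi=0$ and a sequence $\Psi$ such that $F(c)=\infty$ and $\uR((-\infty,c))>-\infty$ for all $c$ in an open interval.
\end{enumerate}
\end{maintheorem}

By (1), a single sequence can attain both bounds of Proposition~\ref{p:A}, and the lower bound (LB) of \cite[Theorem~B]{VZ}, which uses all invariant measures, is false without equicontinuity. Parts (1) and (2) show that the set $\cC$ is needed in Theorem~\ref{t:B}, for $q>0$ and for $q=0$ respectively. Part (2) also shows that the criterion of Corollary~\ref{c:A} can fail for a Bernoulli measure. By (3) and (4), the hypotheses of Lemma~\ref{l:H}(a) cannot be relaxed in Theorem~\ref{t:A} by dropping tempered variation, by allowing $o(n)$ mistakes, or by allowing small linear gaps.

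\section{Examples and applications}\label{s:examples}

\begin{example}[Linear cocycles]
Let $f$ be a mixing subshift of finite type and $\psi_n=\log\|A^n\|$, where $A$ takes values in $GL(d,\R)$ and either depends only on the zeroth symbol or is H\"older and fiber-bunched. The variation of $\psi_n$ on $n$-cylinders is then uniformly bounded; see \cite{Pa20}. Theorems~\ref{t:A} and~\ref{t:B} apply to every weak Gibbs measure of a continuous potential, with no irreducibility or typicality assumption.

Write $\psi(u)=\max_{[u]}\psi_{|u|}$ for an admissible word $u$. The cocycle is \emph{quasi-multiplicative} if there are $C,p$ such that any two admissible words $u,v$ can be joined by a word $w$ of length at most $p$ with $\psi(uwv)\ge\psi(u)+\psi(v)-C$. This holds for irreducible tuples of matrices over the full shift \cite{Fe09} and for typical fiber-bunched cocycles \cite{Pa20}. Join the initial $n$-words of $x_1,\dots,x_k$ one after another in this way. The result is a tracing with bounded gaps, a bounded number of mistakes per block, and $\psi_T(y)\ge\sum_i\psi_n(x_i)-C'k$. Hence (H$^+$) holds when $\Phi$ is additive, and also when $\Phi=s\Psi$ with $s>0$.

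We obtain the full large deviation principle for these reference measures, including the Gibbs measures of Feng and K\"aenm\"aki \cite{FK11} for irreducible tuples of invertible matrices. Differentiability of $\Lambda$ cannot be expected here, since equilibrium states for negative parameters need not be unique \cite{MQ}.
\end{example}

\begin{example}[Continuity in the $\bar d$-metric]
Let $\mu$ be the equilibrium state of a H\"older potential on a mixing subshift of finite type. It is weak Bernoulli \cite{Bo75}, hence finitely determined \cite{Sh96}. This means that, for ergodic measures, weak$^*$ convergence to $\mu$ together with convergence of the entropies is equivalent to convergence in Ornstein's metric $\bar d$. Since $I$ is lower semi-continuous and vanishes only at $\mu$, both are equivalent to $I(\eta_j)\to0$.

Let $\Psi$ have tempered variation and $\Psi_*(\mu)>-\infty$. As $\Psi_*$ is upper semi-continuous, Corollary~\ref{c:A} says that $\Psi$ has exponential large deviations with respect to $\mu$ if and only if $\Psi_*|_{\cE_f}$ is $\bar d$-continuous at $\mu$.
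\end{example}

\begin{example}[Toral automorphisms]
Every ergodic toral automorphism, hyperbolic or not, has specification with sublinear gaps \cite{Ma80}. Its small dynamical balls have Lebesgue measure $e^{-nh_{\rm top}+o(n)}$, independently of the center \cite{Bo71}. So \eqref{eq:intro} holds for Lebesgue measure, $\varphi=0$ and every sub-additive sequence of tempered variation.
\end{example}

\section{Proof of the main results}\label{s:proofs}

Subtracting $nP(f,\Phi)$ from $\varphi_n$ and $n\max\psi_1$ from $\psi_n$ only translates the levels $c$. It preserves (H) and (H$^+$), because $|T-kn|\le\delta kn$. In Subsections~\ref{ss:prop}--\ref{ss:B} we therefore assume that $P(f,\Phi)=0$ and $\psi_n\le0$. Then, for pairwise disjoint intervals $[s_j,s_j+n_j)\subset[0,m)$,
\begin{equation}\label{eq:mono}
\psi_m(x)\le\sum_j\psi_{n_j}(f^{s_j}x).
\end{equation}

\subsection{Proof of Proposition~\ref{p:A}}\label{ss:prop}

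\begin{lemma}\label{l:limit}
Let $D_m$ be Borel sets indexed by an infinite set of integers, with $r=\limsup\frac1m\log\nu(D_m)>-\infty$. Along a subsequence there are probability measures $\tau_m$ carried by $D_m$ such that $\frac1m\sum_{j<m}f^j_*\tau_m$ converges to some $\eta\in\cM_f$ with
\[
I(\eta)\le-r\qquad\text{and}\qquad\Psi_*(\eta)\ge\limsup\frac1m\int\psi_m\,d\tau_m.
\]
\end{lemma}

\begin{proof}
Fix a small $\vep$ and let $E_m$ be a maximal $(m,\vep)$-separated subset of $D_m$. The $(m,\vep)$-balls centered in $E_m$ cover $D_m$, so $\nu(D_m)\le K_m(\vep)Z_m$ with $Z_m=\sum_{x\in E_m}e^{\varphi_m(x)}$. Put $\tau_m=Z_m^{-1}\sum_{x\in E_m}e^{\varphi_m(x)}\delta_x$. Then
\[
\log Z_m=\operatorname{Ent}(\tau_m)+\int\varphi_m\,d\tau_m,
\]
where $\operatorname{Ent}$ is the Shannon entropy. Pass to a subsequence which realizes $r$ and along which the averaged measures converge. The limit $\eta$ is invariant.

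Since $\tau_m$ is carried by an $(m,\vep)$-separated set, Misiurewicz's argument \cite[proof of Theorem~9.10]{Wa82} gives $\limsup\frac1m\operatorname{Ent}(\tau_m)\le h_\eta(f)$. By \eqref{eq:blocks}, $\limsup\frac1m\int\psi_m\,d\tau_m\le\frac1\ell\int\psi_\ell\,d\eta$ for every $\ell$, so this upper limit is at most $\Psi_*(\eta)$. The same holds for $\Phi$. Hence $r\le h_\eta(f)+\Phi_*(\eta)=-I(\eta)$.
\end{proof}

Part (1) follows by taking $D_m=\{\psi_m\ge cm\}$.

For (2), let $\eta$ be ergodic with $\Psi_*(\eta)\in G$ and $I(\eta)<\infty$. Choose a neighborhood $G'$ of $\Psi_*(\eta)$ and a small $\gamma>0$ with $G'+[-\gamma,\gamma]\subset G$. By Kingman's theorem, the set
\[
Y_n=\{\psi_n/n\in G',\ \varphi_n/n\ge\Phi_*(\eta)-\gamma\}
\]
has $\eta$-measure greater than $\frac12$ for large $n$. By Katok's entropy formula \cite{Ka80}, for small $\vep$ and large $n$ at least $e^{n(h_\eta(f)-\gamma)}$ dynamical balls of radius $2\vep$ are needed to cover such a set. So $Y_n$ contains an $(n,2\vep)$-separated set with that many points. The $(n,\vep)$-balls around these points are disjoint. For small $\vep$ and large $n$ they lie in $\{\psi_n/n\in G\}$, by tempered variation. Their total measure is at least $K_n(\vep)^{-1}e^{-n(I(\eta)+2\gamma)}$. Letting $\gamma\to0$ proves (2). \qed

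\subsection{A gluing lemma}

Both bounds in Theorem~\ref{t:A} rest on the following estimate, in which $N$ does not depend on $k$.

\begin{lemma}\label{l:glue}
Assume \textup{(H)} and let $0<\gamma<1$. There is $N$ with the following property. Let $n\ge N$, $k\ge1$, and $D_i=\{a_in\le\psi_n\le b_in\}$ for $1\le i\le k$, where $-\infty\le a_i\le b_i<\infty$. Then there is an open set $D$ with
\[
\nu(D)\ge e^{-\gamma kn}\prod_{i=1}^k\nu(D_i)
\]
such that every $z\in D$ admits times $0=t_1<\dots<t_k$ with
\[
n\le t_{i+1}-t_i\le(1+\gamma)n\qquad\text{and}\qquad\psi_n(f^{t_i}z)\le(b_i+\gamma)n.
\]
Under \textup{(H$^+$)} we may also require that $\psi_{kn}\ge n\sum_i(a_i-\gamma)$ on $D$.
\end{lemma}

\begin{proof}
Choose $\vep$ so that the weak Gibbs property holds at radii up to $4\vep$ and $\var_m(\vep)\le\gamma m/4$ for all large $m$. Cover $M$ by $Q$ sets of diameter less than $4\vep$. Let $\chi(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$, and choose $0<\delta\le\gamma/4$ with
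\[
\delta+\chi(\delta)+\delta\log Q\le\gamma/2.
\]
Take $N$ so large that the tracings of Definition~\ref{d:H} exist at all scales $n\ge N$ and that, for $m\ge N$,
\[
\var_m(\vep)\le\gamma m/4,\qquad K_m(\vep)\le e^{\gamma m/8},\qquad(m+1)K_m(4\vep)\le e^{\gamma m/4}.
\]

Let $E_i$ be a maximal $(n,4\vep)$-separated subset of $D_i$. Then
\begin{equation}\label{eq:cover}
\nu(D_i)\le K_n(4\vep)\sum_{x\in E_i}e^{\varphi_n(x)}.
\end{equation}
For each $\mathbf x=(x_1,\dots,x_k)\in\prod_iE_i$ fix a tracing $y$, of length $T\le2kn$, as in Definition~\ref{d:H}. Put $B(\mathbf x)=B_T(y,\vep)$ and $D=\bigcup_{\mathbf x}B(\mathbf x)$. If $z\in B(\mathbf x)$, then \eqref{eq:H} gives
\[
\psi_n(f^{t_i}z)\le\psi_n(x_i)+\delta n+\gamma n/4\le(b_i+\gamma)n.
\]
Under (H$^+$), \eqref{eq:mono} and \eqref{eq:Hplus} give
\[
\psi_{kn}(z)\ge\psi_T(z)\ge\psi_T(y)-\gamma kn/2\ge n\sum_i(a_i-\gamma).
\]

Next we count the tuples $\mathbf x$ for which $B(\mathbf x)$ contains a given point $z$. There are at most $(n+1)^k$ possibilities for the times $t_i$. Once they are fixed, $d(f^jx_i,f^{t_i+j}z)<2\vep$ for all $j<n$ outside a set $S_i$ of at most $\delta n$ mistakes. There are at most $e^{n\chi(\delta)}$ possibilities for $S_i$. For each $j\in S_i$, record an element of the cover that contains $f^jx_i$. Two points of $E_i$ with the same data are at $d_n$-distance less than $4\vep$, so they coincide. Thus $z$ belongs to $B(\mathbf x)$ for at most $W^k$ tuples, where $W=(n+1)e^{n\chi(\delta)}Q^{\delta n}$.

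By the weak Gibbs property and \eqref{eq:H},
\[
\nu(D)\ge W^{-k}\sum_{\mathbf x}\nu(B(\mathbf x))
\ge W^{-k}e^{-\gamma kn/4-\delta kn}\prod_{i=1}^k\sum_{x\in E_i}e^{\varphi_n(x)}.
\]
The claim follows from \eqref{eq:cover} and the choice of $\delta$ and $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A} and Corollary~\ref{c:A}}

\begin{lemma}[Upper bound]\label{l:upper}
Under \textup{(H)}, $\oR((-\infty,b])\le-\cI_e([-\infty,c))$ whenever $b<c$.
\end{lemma}

\begin{proof}
We may assume that $r=\oR((-\infty,b])>-\infty$. Let $\gamma>0$ be so small that $b'=\min\{b+\gamma,0\}$ satisfies $b'/(1+\gamma)<c$. Take $N$ from Lemma~\ref{l:glue} and fix one $n\ge N$ with $\nu\{\psi_n\le bn\}\ge e^{n(r-\gamma)}$.

For each $k$, apply Lemma~\ref{l:glue} with all $a_i=-\infty$ and $b_i=b$, and call the resulting set $D^{(kn)}$. Its measure is at least $e^{kn(r-2\gamma)}$. Apply Lemma~\ref{l:limit} to these sets along the times $m=kn$, $k\to\infty$. We obtain measures $\tau_{kn}$ and a limit $\eta\in\cM_f$ with $I(\eta)\le-r+2\gamma$.

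Let $z\in D^{(kn)}$, $\ell>n$ and $0\le s\le kn-\ell$. The interval $[s,s+\ell-n]$ lies in $[0,t_k]$, and consecutive times $t_i$ differ by at most $(1+\gamma)n$. Hence $[s,s+\ell)$ contains at least $\frac{\ell}{(1+\gamma)n}-2$ of the disjoint blocks $[t_i,t_i+n)$. Since $\psi_n(f^{t_i}z)\le b'n\le0$, inequality \eqref{eq:mono} yields
\[
\frac1\ell\psi_\ell(f^sz)\le c_1:=\frac{b'}{1+\gamma}+\frac{2n|b'|}{\ell}.
\]
Fix $\ell$ so large that $c_1<c$. The set $Y=\{\psi_\ell\le c_1\ell\}$ is closed, and $\frac1{kn}\sum_{j<kn}f^j_*\tau_{kn}$ gives it mass at least $1-\frac{\ell}{kn}$. Therefore $\eta(Y)=1$.

It follows that almost every ergodic component $\eta'$ of $\eta$ satisfies $\Psi_*(\eta')\le\frac1\ell\int\psi_\ell\,d\eta'\le c_1<c$. Some such component has $I(\eta')\le I(\eta)$. So $\cI_e([-\infty,c))\le-r+2\gamma$, and we let $\gamma\to0$.
\end{proof}

\begin{lemma}[Lower bound]\label{l:lower}
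We have $\uR(G)\ge-\cI(G)$ if \textup{(H)} holds and $G=[-\infty,c)$, and also if \textup{(H$^+$)} holds and $G=(c',c)$.
\end{lemma}

\begin{proof}
Let $\eta\in\cM_f$ satisfy $\Psi_*(\eta)\in G$ and $I(\eta)<\infty$, and let $\xi>0$. Sample ergodic components $\eta_1,\eta_2,\dots$ of $\eta$ independently. As $I\ge0$ and $\Psi_*\le0$, the strong law of large numbers applies to both functions. So there are $k\ge2$ and ergodic measures $\eta_1,\dots,\eta_k$ with
\[
\frac1k\sum_{i\le k}I(\eta_i)<I(\eta)+\xi,\qquad\frac1k\sum_{i<k}\Psi_*(\eta_i)<c,
\]
and, in the second case, $\frac1k\sum_{i\le k}\Psi_*(\eta_i)>c'$.

Choose real numbers $b_i>\Psi_*(\eta_i)$ and $0<\gamma<\min\{\xi,1/k\}$ with $\frac1k\sum_{i<k}(b_i+\gamma)<c$. In the first case put $a_i=-\infty$. In the second, decreasing $\gamma$ if necessary, choose $a_i<\Psi_*(\eta_i)$ with $\frac1k\sum_{i\le k}(a_i-\gamma)>c'$.

Given a large $m$, let $n=\lceil m/k\rceil$ and take $D$ from Lemma~\ref{l:glue}. Proposition~\ref{p:A}(2) gives $\nu(D_i)\ge e^{-n(I(\eta_i)+\xi)}$, so
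\[
\nu(D)\ge e^{-kn(I(\eta)+3\xi)}.
\]
Let $z\in D$. Since $(1+\gamma)(k-1)<k$ and $kn/m\to1$, the first $k-1$ blocks $[t_i,t_i+n)$ lie in $[0,m)$ when $m$ is large. By \eqref{eq:mono},
\[
\psi_m(z)\le n\sum_{i<k}(b_i+\gamma)<cm.
\]
In the second case we also have $\psi_m(z)\ge\psi_{kn}(z)\ge n\sum_{i\le k}(a_i-\gamma)>c'm$. Hence $D\subset\{\psi_m/m\in G\}$ for all large $m$, and $\uR(G)\ge-I(\eta)-3\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Write $F_e(c)=\cI_e([-\infty,c))$, so that $F_e\ge F$. The two lemmas give, for $b<c$,
\[
-F(b)\le\uR((-\infty,b))\le\oR((-\infty,b])\le-F_e(c)\le-F(c).
\]
Letting $c\downarrow b$ proves the stated inequalities. Since $F(c)=\inf_{b<c}F(b)$, letting $b\uparrow c$ proves $F_e=F$. Finally, $F$ is non-increasing by definition, and convex because $I$ and $\Psi_*$ are affine. Hence it is continuous except possibly at $\inf\{c:F(c)<\infty\}$.
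\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:A}]
By Lemma~\ref{l:limit}, $\oR([\lambda+\delta,\infty))$ is either $-\infty$ or at most $-I(\eta)$ for some $\eta$ with $\Psi_*(\eta)\ge\lambda+\delta$. Such an $\eta$ differs from $\mu$, so $I(\eta)>0$. Thus the upper tails always decay exponentially. By Theorem~\ref{t:A}, the lower tails do so for every $\delta$ if and only if $F_e(c)>0$ for every $c<\lambda$. This is the stated condition.
\end{proof}

\subsection{Proof of Theorem~\ref{t:B}}\label{ss:B}

All values of $\psi_n/n$ and of $\Psi_*$ lie in a compact interval $[-A,0]$. Let
\[
S=\{(\Psi_*(\eta),t)\in\R^2:\eta\in\cM_f,\ t\ge I(\eta)\},
\]
and define $S_e$ likewise with ergodic measures. The set $S$ is convex. For the moment, let $J$ denote the function whose epigraph is $\overline S$. It is convex, lower semi-continuous and infinite outside $[-A,0]$, and $\inf_GJ=\cI(G)$ for open $G$. Since $\inf I=0$, it vanishes at some point $\lambda$. It is non-increasing to the left of $\lambda$ and non-decreasing to the right.

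\subsubsection*{Upper bound}
For $c\le\lambda$, Theorem~\ref{t:A} and lower semi-continuity give
\begin{equation}\label{eq:left}
\oR((-\infty,c])\le-\lim_{c'\downarrow c}\ \inf_{(-\infty,c')}J=-J(c).
\end{equation}
For $c\ge\lambda$, Proposition~\ref{p:A}(1) gives $\oR([c,\infty))\le-J(c)$. A closed set $E$ is covered by at most two such half-lines with endpoints in $E$. So $\oR(E)\le-\inf_EJ$.

\subsubsection*{Identification of the rate function}
Cover $[-A,0]$ by finitely many short closed intervals and apply the upper bound to each. This shows that the upper limit in \eqref{eq:Lambda} is at most
\[
\sup_c\{qc-J(c)\}=\sup_{\eta\in\cM_f}\{q\Psi_*(\eta)-I(\eta)\}.
\]
By ergodic decomposition the last supremum may be restricted to $\cE_f$. Proposition~\ref{p:A}(2), applied to short intervals around $\Psi_*(\eta)$, shows that the lower limit is at least this supremum. This proves \eqref{eq:Lambda}. By convex duality, $J$ is the Legendre transform of $\Lambda$.

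\subsubsection*{Lower bound}
Under (H$^+$), apply Lemma~\ref{l:lower} to the open intervals contained in $G$. In general, let $c\in G\setminus\cC$ with $J(c)<\infty$. We show that $\uR(G)\ge-J(c)$.

Suppose first that $J$ is not affine on any neighborhood of $c$. Then $(c,J(c))$ is an extreme point of $\overline S$. The closed set $\overline{S_e}\subset[-A,0]\times[0,\infty)$ is stable under upward translations, so its convex hull is closed. Indeed, by Carath\'eodory's theorem it is enough to consider limits of combinations of three points, and a point escaping to infinity contributes only an upward vector to such a limit. By ergodic decomposition this convex hull contains $S$, so it equals $\overline S$. The extreme point $(c,J(c))$ must therefore lie in $\overline{S_e}$. Hence $\cI_e(G)\le J(c)$, and Proposition~\ref{p:A}(2) applies.

Suppose now that $J$ is affine near $c$, with slope $q$. Then $\Lambda'(q-)<c<\Lambda'(q+)$. As $c\notin\cC$, we have $q<0$ and so $c<\lambda$. For small $\delta>0$, Theorem~\ref{t:A} and \eqref{eq:left} give
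\[
\uR((-\infty,c+\delta))\ge-J(c)>-J(c-\delta)\ge\oR((-\infty,c-\delta]).
\]
Subtracting the two probabilities yields $\uR((c-\delta,c+\delta))\ge-J(c)$. \qed

\subsection{Proof of Theorem~\ref{t:C}}

We identify a function $\psi$ on finite words with the sequence $\psi_n(x)=\psi(x_0\dots x_{n-1})$. Part (4) is proved in Appendix~A.

\begin{proof}[Proof of \textup{(1)}]
For $0\le c\le1$ let $X_c\subset\{0,1\}^{\mathbb N}$ be the $\beta$-shift with $\beta=2e^{-U(c)}$. These subshifts decrease with $c$, $X_0$ is the full shift, and $X_c$ has entropy $\log2-U(c)$. Put
\[
u(w)=|w|\sup\{c:w\text{ occurs in }X_c\},\qquad v(w)=\max_{w=w_1w_2}\{u(w_1)+u(w_2)\},
\]
where empty factors are allowed. Subwords of a word of $X_c$ occur in $X_c$, so $u$ is sub-additive. Consequently
\[
v(ww')\le\max\{v(w)+u(w'),\,u(w)+v(w')\}.
\]
Let $\theta(n)=j!$ for $j!\le n<(j+1)!$, and define
\[
\psi(w)=\max\{u(w),\,v(w)-\theta(|w|)\}.
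\]
As $\theta$ is non-decreasing, $\psi$ is sub-additive. Also $0\le\psi(w)\le|w|$.

Counting words and using the continuity of $U$, we get $\nu\{u_n>cn\}=e^{-nU(c)+o(n)}$ for $0\le c<1$. We have $\psi_n\ge u_n$, with equality for $n=j!$. Hence $\uR((c,\infty))=-U(c)$.

For $n=(j+1)!-1$ we have $\theta(n)=o(n)$. Concatenate words of $X_{c_1}$ of length $\lfloor tn\rfloor$ with words of $X_{c_2}$ of the complementary length. This shows that $\oR((c,\infty))\ge-tU(c_1)-(1-t)U(c_2)$ whenever $tc_1+(1-t)c_2>c$. Since $\check U$ is continuous and non-decreasing, $\oR((c,\infty))\ge-\check U(c)$.

By Proposition~\ref{p:A}(2) and the value of $\uR$, every ergodic $\eta$ satisfies $I(\eta)\ge U(\Psi_*(\eta))$. By Jensen's inequality, every invariant $\eta$ satisfies $I(\eta)\ge\check U(\Psi_*(\eta))$. On the other hand, an ergodic measure of maximal entropy for $X_{c'}$ has $\Psi_*\ge c'$ and $I=U(c')$. Using these measures and their convex combinations, we obtain
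\[
\cI_e((c,\infty))=U(c),\qquad\cI((c,\infty))=\cI([c,\infty))=\check U(c).
\]
Proposition~\ref{p:A}(1) now gives $\oR((c,\infty))\le-\check U(c)$.

A large deviation principle, whatever its rate function, would imply $\oR((c',\infty))\le\uR((c,\infty))$ for all $c<c'$. Letting $c'\downarrow c$ would give $\check U=U$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
We choose integers $n_1<n_2<\cdots$ and sets $W_j$ of words of length $n_j$ by induction. Let $\kappa_j(w)$ be the largest total length of a family of disjoint occurrences in $w$ of words from $W_1\cup\dots\cup W_j$, and let $\kappa_0=0$. The set $W_j$ consists of the words of length $n_j$ which begin with $\lceil\sqrt{n_j}\rceil$ zeros or satisfy $\kappa_{j-1}(w)\ge n_j/2$.

We take $n_j$ so large that $n_j\nu[W_j]\le2^{-j-2}$, where $[W_j]$ is the union of the corresponding cylinders. This is possible because $\kappa_{j-1}$ is bounded by the Birkhoff sums of the locally constant function $\sum_{i<j}n_i1_{[W_i]}$. That function has mean at most $\frac14$, so the probability that $\kappa_{j-1}\ge n/2$ decays exponentially in $n$.

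The function $\psi=-\sup_j\kappa_j$ is sub-additive, and $\Psi_*(\nu)\ge-\sum_jn_j\nu[W_j]\ge-\frac14$. A word of length $n_j$ has $\psi=-n_j$ if it lies in $W_j$, and $\psi>-n_j/2$ otherwise. Hence $\uR((-1,-\frac12))=-\infty$.

Since $\nu[W_j]\ge2^{-\lceil\sqrt{n_j}\rceil}$, the upper bound in Theorem~\ref{t:B} forces $J(-1)=0$. Also $J(\Psi_*(\nu))=0$. By convexity, $J=0$ on $[-1,-\frac14]$.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
The construction is in the spirit of \cite[Appendix~A]{GS19}. Let $g_k(x)=1$ if the word $10^k1$ occurs in $x$ at position $0$ and at none of the positions $1,\dots,k^3$. Let $g_k(x)=0$ otherwise. Put
\[
\psi_n=-\sum_{k=3}^n\ \sum_{j=0}^{n-k}k\,g_k\circ f^j.
\]
This is a sub-additive sequence of continuous functions. The nonzero terms correspond to disjoint runs of zeros in positions $1,\dots,n$, so $\psi_n\ge-n$.

Every invariant $\eta$ satisfies $\int g_k\,d\eta\le k^{-3}$. Thus $\Psi_*(\eta)\ge-\sum_{k\ge3}k^{-2}>-\frac12$, and $F(-\frac12)=\infty$. However,
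\[
\nu\{\psi_n\le-n\}\ge\nu\{g_n=1\}\ge2^{-n-2}(1-n^32^{-n-1}).
\]
By Theorem~\ref{t:A}, the variation of $\Psi$ cannot be tempered.
\end{proof}

\section*{Appendix A: Mistakes and linear gaps}

We prove Theorem~\ref{t:C}(4). Fix $\rho\in[\frac12,1)$ with $2(1-\rho)/\rho\le\delta$. The alphabet has three special letters $\mathtt a,\mathtt b,\mathtt e$ and $s=324$ free letters, one of which is $0$.

A \emph{marker} is a word $\mathtt a\mathtt b^j\mathtt e$ with $j\ge0$. Distinct occurrences of markers are disjoint. For a word $u$, let $\omega(u)$ be the total length of the markers occurring in $u$, and let $\ell(u)$ be the length of the longest one, or $0$ if there is none. Let $L$ be the set of words all of whose subwords $u$ satisfy
\[
\omega(u)\le\rho|u|+(1-\rho)\ell(u),
\]
and let $L_n$ consist of those of length $n$. Call $u$ \emph{light} if $\omega(u)\le\rho|u|$.

Adding free letters at either end keeps a word in $L$. So $L$ is the language of a one-sided subshift $M$, and every marker belongs to $L$. Changing a letter to $0$ also keeps a word in $L$. Indeed, this creates no marker, and a subword that loses a longest marker becomes light.

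\subsubsection*{Linear gaps}
Join words of $L_n$ by blocks of $p=\lceil\delta n\rceil$ zeros. A subword $u$ which meets $r\ge2$ of the given words contains $r-1$ whole gaps, so
\[
\omega(u)\le\rho(|u|-(r-1)p)+r(1-\rho)n\le\rho|u|.
\]
The remaining subwords clearly satisfy the defining inequality. Hence the concatenation is in $L$.

\subsubsection*{Almost specification}
Given $w\in L_n$, change to $0$ one letter of each marker longer than $\sqrt n$, as well as the first and the last $\lceil\sqrt n\rceil$ letters. This makes at most $3\lceil\sqrt n\rceil$ changes. The new word is in $L$ and has $\ell\le\sqrt n$. Since $\rho\ge1-\rho$, all its prefixes and suffixes are light. It begins and ends with $0$, so any concatenation of such words, of any lengths, is in $L$.

\subsubsection*{The measure}
At least half of the words of $L_n$ have only light prefixes. To see this, note that a word of length $m$ which is not light has more than $m/2$ special letters. There are at most $6^ms^{m/2}$ such words. Each is a prefix of at most $|L_{n-m}|\le s^{-m}|L_n|$ words of $L_n$. So the proportion of words with a prefix that is not light is at most $\sum_{m\ge1}(6/\sqrt s)^m=\frac12$. The same holds for suffixes.

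If $u,w,v\in L$, all suffixes of $u$ are light and all prefixes of $v$ are light, then $u0w0v\in L$. For $w\in L_n$ and $1\le j<N-n$, let $N_j(w)$ be the number of words of $L_N$ in which $w$ occurs after exactly $j$ letters. We obtain
\[
\tfrac14|L_{j-1}|\,|L_{N-n-j-1}|\le N_j(w)\le|L_j|\,|L_{N-n-j}|.
\]
The two bounds do not depend on $w$, and their ratio is at most $C=4(s+3)^2$. This is a form of the balance condition of \cite{BG15,Ya26}. Since $\sum_{w\in L_n}N_j(w)=|L_N|$, the quotient $N_j(w)/|L_N|$ lies between $1/(C|L_n|)$ and $C/|L_n|$.

Let $\tau_N$ be uniform on $\{w0^\infty:w\in L_N\}$, and let $\nu$ be a limit point of $\frac1N\sum_{j<N}f^j_*\tau_N$. Then $\nu$ is invariant and
\[
\frac1{C|L_n|}\le\nu[w]\le\frac C{|L_n|}\qquad(w\in L_n).
\]
As $|L_n|=e^{nh_{\rm top}+o(n)}$, the measure $\nu$ is weak Gibbs for $\Phi=0$.

\subsubsection*{The observable}
Take $\psi=-\omega$, which is sub-additive. Let $g(x)$ be the length of the marker that starts at position $0$ of $x$, or $0$ if there is none. Since markers are disjoint, $\int g\,d\eta\le1$ for every invariant $\eta$. Hence $g(f^nx)=o(n)$ almost everywhere, and so $\ell(x_0\dots x_{n-1})=o(n)$. The definition of $L$ now gives $\Psi_*(\eta)\ge-\rho$, so $F(c)=\infty$ for $c\le-\rho$.

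On the other hand, $\psi_n=-n$ on the cylinder of the marker of length $n$. Therefore
\[
\uR((-\infty,c))\ge-h_{\rm top}>-\infty\qquad\text{for all }-1<c<-\rho.
\]
This completes the proof. \qed

\end{document}
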